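\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\law}{\stackrel{\mathcal L}{\longrightarrow}}

\title{A short proof of the central limit theorem\\
for the midpoint Stratonovich integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Harnett and Nualart
[\textit{Ann. Probab.} \textbf{41} (2013) 2820--2879] on the convergence in law
of midpoint Riemann sums of $f'(W)$, for a class of Gaussian processes $W$ that
includes fractional Brownian motion with Hurst parameter $1/4$. The limit obeys a
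change-of-variable formula whose correction term is an It\^o integral of $f''(W)$
against an independent Gaussian martingale. The proof uses a fourth moment
inequality, obtained from one Gaussian integration by parts, and the
diagonalization of a quadratic form. It needs four derivatives of $f$ instead of
nine, and no growth condition. The published statement omits a centering
hypothesis, and we show by an example that it is false without it. Under the
published hypotheses we prove the theorem with an explicit compensator, and we
prove that the compensator can be dropped for every $f$ exactly when the centering
hypothesis holds. It holds for all three families of examples in the original
paper.
\end{abstract}

\section{Introduction}\label{sec1}

This paper gives an elementary proof of a change-of-variable formula in law due to
Harnett and Nualart \cite[Theorem 4.3]{HN}. The formula concerns a centered
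Gaussian process $W=\{W_t,t\ge0\}$ whose increments over intervals of length $s$
have variance at most $C\sqrt s$, and whose covariance obeys some further bounds,
listed as conditions (i)--(v) in Section~\ref{sec4}. The increments of $W$ need
not be stationary.

Given a smooth function $f$, form the midpoint sums
\[
\Phi_n(t)=\sum_{j=1}^{\lfloor nt/2\rfloor}
f'(W_{(2j-1)/n})\,(W_{2j/n}-W_{(2j-2)/n}).
\]
The assertion of \cite{HN} is that $(W,\Phi_n)$ converges in law in
$(\mathbb D[0,\infty))^2$ to $(W,\Phi)$, where
\begin{equation}\label{Phi}
\Phi(t)=f(W_t)-f(W_0)-\frac12\int_0^t f''(W_s)\,dB_s
\end{equation}
and $B$ is a Gaussian martingale independent of $W$, with a variance $2\eta(t)$
determined by the covariance of $W$.

This assertion needs one correction. Let
\begin{equation}\label{mu}
\mu_j=\E\bigl[(W_{2j/n}-W_{(2j-1)/n})^2\bigr]
-\E\bigl[(W_{(2j-1)/n}-W_{(2j-2)/n})^2\bigr],
\end{equation}
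and put
\begin{equation}\label{mA}
m_n(t)=\sum_{j=1}^{\lfloor nt/2\rfloor}\mu_j,\qquad
A_n(t)=\sum_{j=1}^{\lfloor nt/2\rfloor}f''(W_{(2j-1)/n})\,\mu_j .
\end{equation}
In Section 4 of \cite{HN}, a difference of two squared increments is written as a
double Skorohod integral, and its mean $\mu_j$ is left out. The sum analyzed there
is therefore $\Phi_n+\frac12A_n$. Under exactly the published hypotheses on $W$,
we prove that $(W,\Phi_n+\frac12A_n)$ converges in law to $(W,\Phi)$. We also
prove that the published conclusion holds for all $f$ if and only if $m_n(t)\to0$
for every $t$. This centering condition does not follow from (i)--(v). So the
theorem is false as printed, and our argument proves it for every process for
which it is true. In the later paper \cite{HN2} on trapezoidal sums, a comparison
of consecutive variances does appear among the hypotheses.

The proof starts from a factorization. The difference of squares in (\ref{mu}) is
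a product $U_jV_j$, where $U_j$ is a first difference of $W$ and $V_j$ is a second
difference. The two factors interact very differently with the path:
\[
\sum_j|\E[W_tU_j]|\le C,\qquad\text{whereas}\qquad
\sum_j|\E[W_tV_j]|\le Cn^{-1/2}.
\]
We therefore integrate by parts in the factor $V_j$ only. Every resulting term can
then be bounded in absolute value, by counting powers of $n^{-1/4}$. The outcome
is an $L^4$ estimate for weighted sums, which gives tightness and also lets us
replace the weights $f''(W)$ by a step process. What is left is a quadratic form
in Gaussian variables, whose characteristic function is explicit. The same moment
inequality disposes of the third-order Taylor term. We use no multiple integrals,
product formula, Meyer inequality, fourth moment theorem or stable limit theorem.

Formulas of type (\ref{Phi}) go back to Swanson \cite{Sw} and to Burdzy and
Swanson \cite{BS}, who studied the stochastic heat equation and related processes,
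and to Nourdin and R\'eveillac \cite{NR}, who treated fractional Brownian motion
with $H=1/4$. The proof in \cite{HN} extends a limit theorem of Nourdin and
Nualart \cite{NN} for iterated Skorohod integrals; see \cite{NNP} for quantitative
versions of that theorem. Several of our ingredients are known. Replacing weights
by a step process is the classical blocking method, used for weighted variations
in \cite{NNT,CNP}. Liu and Tindel \cite{LT} combine it with discrete rough paths,
and obtain It\^o formulas in law for fractional Brownian motion. The closest
argument in outline is that of Aida and Naganuma \cite{AN}, who prove moment bounds
for weighted sums by repeated Malliavin integration by parts, for fractional
Brownian motion with $1/3<H\le1/2$. Our moment inequality is a Gaussian form of a
device from Stein's method; compare Chatterjee \cite{Ch}. The Taylor expansion
about the average of two endpoints is used in \cite{NRS,HN2}. The simplification
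here comes from the unequal treatment of $U_j$ and $V_j$, together with the
seminorm of Definition~\ref{order}, which reduces the estimates to arithmetic.

The examples in \cite{HN} are bifractional Brownian motion, a family containing
the limit of the scaled median of independent Brownian motions \cite{Sw07}, and
the fluctuation limits of empirical quantiles \cite{Sw11}. We check the centering
condition for all three, so the published conclusion stands in each case.

Section~\ref{sec2} fixes notation, and Section~\ref{sec3} contains the moment
inequality. The theorem is stated and proved in Section~\ref{sec4}.
Section~\ref{sec5} treats the three examples and the counterexample. Two
computations used in Section~\ref{sec4} are carried out in Section~\ref{sec6}.

\section{Preliminaries and notation}\label{sec2}

Throughout, $W$ is a centered Gaussian process with continuous covariance
$R(r,t)=\E[W_rW_t]$. Condition (i) below provides a version with continuous paths,
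which we always use. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $|I|$
for the cardinality of a set $I$. If $B$ is a continuous Gaussian martingale
independent of $W$, integrals against $B$ are It\^o integrals in the filtration
$\sigma(W)\vee\sigma(B_s,s\le t)$. In particular, their integrands may depend on
the whole path of $W$.

\subsection{Elements of Gaussian calculus}

Let $\mathcal H$ be the linear span of the variables $W_t$. Let $\mathcal S$ be
the algebra of random variables $F=\phi(\zeta_1,\dots,\zeta_d)$, where
$\zeta_i\in\mathcal H$, $\phi$ is of class $C^1$, and $\phi$ and $\nabla\phi$ grow
at most polynomially. For $\xi\in\mathcal H$ define
\[
D_\xi F=\sum_{i=1}^d\partial_i\phi(\zeta_1,\dots,\zeta_d)\,\E[\xi\zeta_i],
\qquad \delta_\xi(F)=\xi F-D_\xi F .
\]
These are the Malliavin derivative and the Skorohod integral in the single
direction $\xi$; see \cite[Chapter 1]{Nu}. The operator $D_\xi$ obeys the product
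and chain rules. Integration by parts against the normal density gives
$\E[\xi F]=\E[D_\xi F]$. Applying this to a product, we get
\begin{equation}\label{dual}
\E[\delta_\xi(a)F]=\E[a\,D_\xi F],\qquad a,F\in\mathcal S .
\end{equation}

\subsection{Convergence in law}

We use two textbook facts. The first is Kolmogorov's criterion
\cite[Chapter XIII, Theorem 1.8]{RY}: continuous processes $S_n$ with $S_n(0)=0$
and $\E|S_n(t)-S_n(s)|^4\le C|t-s|^2$ form a tight sequence in $C[0,T]$.

The second is the approximation theorem \cite[Theorem 3.2]{Bi} for random elements
of a separable metric space. Suppose that $Y_{n,\ell}\law Z_\ell$ as $n\to\infty$,
that $Z_\ell\law Z$ as $\ell\to\infty$, and that
$\lim_\ell\limsup_n\mathbb P(d(Y_n,Y_{n,\ell})>\varepsilon)=0$ for each
$\varepsilon>0$. Then $Y_n\law Z$.

\section{A moment inequality for sums of Skorohod integrals}\label{sec3}

All our estimates of weighted sums come from the next inequality. The
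integrands $a_j$ enter its right side without derivatives.

\begin{proposition}\label{moment}
Let $I$ be a finite set. For $j\in I$, let $\xi_j\in\mathcal H$,
$a_j,F_j\in\mathcal S$ and $\rho_j\in L^4(\Omega)$ satisfy
$F_j=\delta_{\xi_j}(a_j)+\rho_j$. Then
\[
\Bigl\|\sum_{j\in I}F_j\Bigr\|_4\le
\Bigl(3\max_{j\in I}\|a_j\|_4\sum_{j,k\in I}\|D_{\xi_j}F_k\|_4\Bigr)^{1/2}
+\sum_{j\in I}\|\rho_j\|_4 .
\]
\end{proposition}

\begin{proof}
Put $S=\sum_jF_j$ and $x=\|S\|_4$, and call the two terms on the right $y$ and
$z$. By (\ref{dual}) and H\"older's inequality,
\[
x^4=\sum_j\E[F_jS^3]
=3\sum_{j,k}\E[S^2a_jD_{\xi_j}F_k]+\sum_j\E[S^3\rho_j]\le x^2y^2+x^3z .
\]
Hence $x^2\le y^2+xz$, which implies $x\le y+z$.
\end{proof}

\section{Central limit theorem for the midpoint integral}\label{sec4}

We first list the hypotheses of \cite{HN}. The bounds (i)--(iv) are required for
each $T>0$, with a constant $C$ that may depend on $T$.

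\begin{enumerate}
\item[(i)] For $0<s\le t\le T$, $\E[(W_t-W_{t-s})^2]\le Cs^{1/2}$.

\item[(ii)] There is $\alpha\in(1,\frac32]$ such that, for $0<2s\le r,t\le T$ with
$|t-r|\ge2s$,
\[
|\E[(W_t-W_{t-s})(W_r-W_{r-s})]|\le
Cs^2\bigl(|t-r|^{-\alpha}(t\wedge r-s)^{\alpha-3/2}+|t-r|^{-3/2}\bigr).
\]

\item[(iii)] For $0<t\le T$ and $0<s\le r\le T$,
\[
|\E[W_t(W_{r+s}-2W_r+W_{r-s})]|\le
\begin{cases}
Cs^2\bigl((r-s)^{-3/2}+|t-r|^{-3/2}\bigr),& r\wedge|t-r|\ge2s,\\
Cs^{1/2},&\text{otherwise}.
\end{cases}
\]

\item[(iv)] For $0<s\le t\le T-s$ and $s\le r\le T$,
\begin{align}
|\E[W_t(W_{t+s}-W_{t-s})]|&\le
\begin{cases}Cs(t-s)^{-1/2},&t\ge2s,\\ Cs^{1/2},&\text{otherwise},\end{cases}
\label{iva}\\
|\E[W_r(W_{t+s}-W_{t-s})]|&\le
\begin{cases}
Cs\bigl((t-s)^{-1/2}+|t-r|^{-1/2}\bigr),&t\wedge|t-r|\ge2s,\\
Cs^{1/2},&\text{otherwise}.
\end{cases}\label{ivb}
\end{align}
Also, for some $\gamma>0$ and all $0<2s<t\le T$,
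$|\E[W_s(W_t-W_{t-s})]|\le Cs^{1/2+\gamma}(t-2s)^{-\gamma}$.

\item[(v)] Let $\Delta_k=W_{(k+1)/n}-W_{k/n}$ and
$\beta_n(k,l)=\E[\Delta_k\Delta_l]$. Let $\eta_n^+(t)$ and $\eta_n^-(t)$ be the
sums of $\beta_n(k,l)^2$ over the pairs $0\le k,l<2\lfloor nt/2\rfloor$ with $k+l$
even and odd, respectively. Then the finite limits
$\eta^\pm(t)=\lim_n\eta_n^\pm(t)$ exist for each $t\ge0$.
\end{enumerate}
The last bound in (iv) will not be used. We set $\eta=\eta^+-\eta^-$. With $m_n$ as
in (\ref{mA}), the centering condition is
\begin{enumerate}
\item[(vi)] $\lim_n m_n(t)=0$ for each $t\ge0$.
\end{enumerate}

Fix an even integer $T>0$, and put $h=n^{-1/4}$ and $J=\{2,\dots,nT/2\}$. Constants
may depend on $T$, $f$ and the law of $W$, but not on $n$ or on indices. For
$j\ge1$ let
\begin{gather*}
X_j=W_{(2j-1)/n},\qquad M_j=\tfrac12(W_{2j/n}+W_{(2j-2)/n}),\\
U_j=\Delta_{2j-1}+\Delta_{2j-2},\qquad V_j=\Delta_{2j-1}-\Delta_{2j-2}=2(M_j-X_j).
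\end{gather*}
Then $\mu_j=\E[U_jV_j]$, and (i) gives $\|U_j\|_p+\|V_j\|_p\le C_ph$ for
$j\le nT/2$ and $p<\infty$. The following lemma rewrites (i)--(iv) in this
notation.

\begin{lemma}\label{cov}
Assume \textup{(i)--(iv)}. For $2\le k,l<nT$, $\;1/n\le t\le T$ and $i\in J$,
\begin{gather}
|\beta_n(k,l)|\le Ch^2(1+|k-l|)^{-\alpha},\label{c1}\\
\sum_{j\in J}|\E[W_tV_j]|\le Ch^2,\qquad\sum_{j\in J}|\E[W_tU_j]|\le C,\label{c2}\\
|\E[X_iU_i]|+|\E[M_iU_i]|+|\mu_i|\le Ch^2i^{-1/2}.\label{c3}
\end{gather}
\end{lemma}

Since $|\mu_1|\le Ch^2$ and $\sum_{j\in I}j^{-1/2}\le2|I|^{1/2}$, it follows that
\begin{equation}\label{c4}
\sum_{j\in I}|\mu_j|\le C(|I|/n)^{1/2}\qquad\text{for }I\subset\{1,\dots,nT/2\}.
\end{equation}

We can now state the main result.

\begin{theorem}\label{main}
Let $W$ satisfy \textup{(i)--(v)} and let $f\in C^4(\R)$. Then $\eta$ is continuous
and nondecreasing. Let $B$ be a continuous centered Gaussian martingale,
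independent of $W$, with $\E[B_t^2]=2\eta(t)$, and define $\Phi$ by
\textup{(\ref{Phi})}. With convergence understood in $(\mathbb D[0,\infty))^2$:
\begin{enumerate}
\item[\textup{(a)}] $(W,\Phi_n+\frac12A_n)\law(W,\Phi)$.
\item[\textup{(b)}] If \textup{(vi)} holds, then $(W,\Phi_n)\law(W,\Phi)$.
\item[\textup{(c)}] Conversely, if $(W,\Phi_n)\law(W,\Phi)$ for $f(x)=x^2$, then
\textup{(vi)} holds.
\end{enumerate}
\end{theorem}

In \cite{HN} the function $f$ is of class $C^9$, with derivatives that are
$O(\exp(K|x|^\nu))$ for some $\nu<2$. The function $x^2$ in part (c) belongs to
this class.

The proof occupies the rest of the section, except that Lemmas~\ref{cov} and
\ref{clt} are proved in Section~\ref{sec6}. For (a) and (b) we may assume that $f$
has compact support. Indeed, changing $f$ outside $[-L,L]$ does not affect
$\Phi_n$, $A_n$ or $\Phi$ on $[0,T]$ on the event $\{\sup_{[0,T]}|W|<L\}$. This
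event does not depend on $n$, and its probability tends to $1$ as $L\to\infty$.

The function $g(x,y)=\int_0^1f''((1-\theta)x+\theta y)\,d\theta$ is then of class
$C^2$ and bounded, with bounded first and second derivatives. Moreover
$g(x,x)=f''(x)$. For $j\in J$ set
\[
G_j=g(X_j,M_j),\qquad K_j=D_{V_j}G_j,\qquad H_j=\tfrac1{12}f'''(M_j),
\]
and define
\[
F_j=\delta_{V_j}(G_jU_j),\qquad Q_j=K_jU_j+H_jU_j^3,\qquad
S_n(t)=\sum_{2\le j\le nt/2}(F_j+Q_j).
\]
We will use several times that, by the definition of $\delta_{V_j}$,
\begin{equation}\label{delta}
\delta_{V_j}(YU_j)=Y(U_jV_j-\mu_j)-U_jD_{V_j}Y,\qquad Y\in\mathcal S .
\end{equation}

\begin{lemma}\label{taylor}
The process $\Phi_n+\frac12A_n-\bigl(f(W)-f(W_0)-\frac12S_n\bigr)$ tends to zero
uniformly on $[0,T]$, in probability.
\end{lemma}

\begin{proof}
Let $e_j=f(W_{2j/n})-f(W_{(2j-2)/n})-f'(X_j)U_j$, and let $\omega$ be the modulus of
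continuity of $f^{(4)}$. The two endpoint values of $W$ are $M_j\pm U_j/2$, so
Taylor's formula at $M_j$ gives
\[
f(W_{2j/n})-f(W_{(2j-2)/n})=f'(M_j)U_j+\tfrac1{24}f'''(M_j)U_j^3+R_j,
\qquad|R_j|\le U_j^4\,\omega(|U_j|).
\]
Also $f'(M_j)-f'(X_j)=\frac12G_jV_j$. By (\ref{delta}), for $j\in J$,
\[
e_j=\tfrac12(G_jU_jV_j+H_jU_j^3)+R_j=\tfrac12(F_j+Q_j+G_j\mu_j)+R_j .
\]
Sum over $j$ and use $|G_j-f''(X_j)|\le C|V_j|$. The process in the statement is
then bounded at time $t$ by
\[
|f(W_t)-f(W_{2\lfloor nt/2\rfloor/n})|+|e_1|+C|\mu_1|
+C\sum_{j\in J}|V_j||\mu_j|+\sum_{j\in J}|R_j| .
\]
The first term tends to zero uniformly, because $W$ is continuous. The next three
have expectation at most $Ch$, by (i) and (\ref{c4}). The last has expectation at
most $C\max_j\|\omega(|U_j|)\|_2$. This tends to zero, since $\omega$ is bounded and
$\omega(0+)=0$.
\end{proof}

To apply Proposition~\ref{moment} we keep track of a variable and its derivatives
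at the same time.

\begin{definition}\label{order}
For $F\in\mathcal S$ let
\[
[F]_p=\|F\|_p+\sum_{j\in J}\|D_{U_j}F\|_p+\frac1h\sum_{j\in J}\|D_{V_j}F\|_p .
\]
A family of variables in $\mathcal S$ has \emph{order $d$} if $[F]_p\le C_ph^d$ for
every $1\le p<\infty$, uniformly in $n$ and over the family.
\end{definition}

Sums of a bounded number of variables of order $d$ have order $d$. The product rule
and H\"older's inequality give $[FF']_p\le[F]_{2p}[F']_{2p}$, so orders add under
multiplication. By the chain rule, a bounded $C^1$ function with bounded gradient,
evaluated at variables of order $0$, has order $0$. The basic cases are these:
\begin{itemize}
\item $W_t$ has order $0$, uniformly in $1/n\le t\le T$, by (\ref{c2}).
\item $U_j$ and $V_j$ have order $1$, by (i) and (\ref{c1}).
\item The numbers $\mu_j$, $\E[U_j^2]$ and $\E[W_tV_j]$ have order $2$, by (i) and
(\ref{c2}).
\end{itemize}
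Hence $G_j$ and $H_j$ have order $0$, while
\begin{equation}\label{K}
K_j=\partial_1g(X_j,M_j)\,\E[X_jV_j]+\partial_2g(X_j,M_j)\,\E[M_jV_j]
\end{equation}
has order $2$. In the same way $f''(W_t)$ has order $0$ and $D_{V_j}f''(W_t)$ has
order $2$, uniformly in $1/n\le t\le T$.

\begin{lemma}\label{quad}
Suppose that $Y_j$ has order $0$ and $D_{V_j}Y_j$ has order $2$, for $j\in J$. Then,
for $I\subset J$,
\[
\Bigl\|\sum_{j\in I}\delta_{V_j}(Y_jU_j)\Bigr\|_4^2
\le C\,\frac{|I|}n\,\max_{j\in J}\|Y_j\|_8 .
\]
The constant depends on the $Y_j$ only through the constants in their order bounds.
\end{lemma}

\begin{proof}
By (\ref{delta}), $\delta_{V_k}(Y_kU_k)$ has order $2$. Therefore
$\sum_j\|D_{V_j}\delta_{V_k}(Y_kU_k)\|_4\le Ch^3$ for each $k$. Also
$\|Y_jU_j\|_4\le Ch\|Y_j\|_8$. Apply Proposition~\ref{moment} with $\xi_j=V_j$,
$a_j=Y_jU_j$ and $\rho_j=0$, and recall that $h^4=1/n$.
\end{proof}

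\begin{lemma}\label{cubic}
For $I\subset J$, $\;\bigl\|\sum_{j\in I}Q_j\bigr\|_4\le Ch^{1/2}(|I|/n)^{1/2}$.
\end{lemma}

\begin{proof}
Put $N_j=U_j^2+2\E[U_j^2]$, so that $\delta_{U_j}(N_j)=U_j^3$. Then
$Q_j=\delta_{U_j}(a_j)+\rho_j$, where
\[
a_j=K_j+H_jN_j,\qquad\rho_j=D_{U_j}K_j+N_jD_{U_j}H_j .
\]
Here $a_j$ has order $2$. Since $Q_k$ has order $3$, we have
$\sum_j\|D_{U_j}Q_k\|_4\le Ch^3$. Finally, (\ref{K}) and (\ref{c3}) give
\[
\|\rho_j\|_4\le Ch^2\bigl(|\E[X_jU_j]|+|\E[M_jU_j]|\bigr)\le Ch^4j^{-1/2}.
\]
Proposition~\ref{moment} now bounds the norm by $C(h^5|I|)^{1/2}+Ch^4|I|^{1/2}$.
\end{proof}

The last ingredient is the limit of the sum without weights,
\[
B_n(t)=\sum_{2\le j\le nt/2}(U_jV_j-\mu_j).
\]

\begin{lemma}\label{clt}
The function $\eta$ is nondecreasing and locally Lipschitz, and the
finite-dimensional distributions of $(W,B_n)$ converge to those of $(W,B)$.
\end{lemma}

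\begin{proof}[Proof of Theorem~\ref{main}]
(a) Write $S(t)=\int_0^tf''(W_s)\,dB_s$. We show that $(W,S_n)$ converges to
$(W,S)$.

\emph{Tightness.} Lemma~\ref{quad} with $Y_j=G_j$ and Lemma~\ref{cubic} give
\[
\E|S_n(t)-S_n(s)|^4\le C|t-s|^2
\]
whenever $s,t\in[0,T]$ are multiples of $2/n$. The piecewise linear interpolation
$\widetilde S_n$ of these values then satisfies the same bound for all
$s,t\in[0,T]$, with a larger constant. So $\{\widetilde S_n\}$ is tight in $C[0,T]$.
Moreover,
\[
\E\sup_{[0,T]}|S_n-\widetilde S_n|^4\le\sum_{j\in J}\E|F_j+Q_j|^4\le C/n .
\]

\emph{Finite-dimensional distributions.} Fix $\ell\ge1$. Let $s_i=iT/\ell$, and let
$\tau(s)=s_i$ for $s_{i-1}<s\le s_i$. Put $\bar G_j=f''(W_{\tau(2j/n)})$ and
\[
S_{n,\ell}(t)=\sum_{2\le j\le nt/2}\bar G_j(U_jV_j-\mu_j)
=\sum_{i=1}^\ell f''(W_{s_i})\bigl(B_n(s_i\wedge t)-B_n(s_{i-1}\wedge t)\bigr).
\]
By (\ref{delta}),
\[
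S_n(t)-S_{n,\ell}(t)=\sum_{2\le j\le nt/2}
\Bigl(\delta_{V_j}\bigl((G_j-\bar G_j)U_j\bigr)+Q_j-U_jD_{V_j}\bar G_j\Bigr).
\]
Since $\tau(2j/n)\ge1/n$, Lemma~\ref{quad} applies to $Y_j=G_j-\bar G_j$, with a
constant independent of $\ell$. By (i), $\|Y_j\|_8\le C(h+\ell^{-1/4})$. The terms
$Q_j$ are covered by Lemma~\ref{cubic}. Using (\ref{c2}) once for each of the $\ell$
blocks, we get $\sum_j\|U_jD_{V_j}\bar G_j\|_4\le C\ell h^3$. Altogether,
\[
\limsup_{n\to\infty}\|S_n(t)-S_{n,\ell}(t)\|_4\le C\ell^{-1/8}.
\]
By Lemma~\ref{clt} and the continuous mapping theorem, the finite-dimensional
distributions of $(W,S_{n,\ell})$ converge, as $n\to\infty$, to those of
$(W,\int_0^\cdot f''(W_{\tau(s)})\,dB_s)$. The It\^o isometry and (i) give
\[
\E\Bigl|\int_0^tf''(W_{\tau(s)})\,dB_s-S(t)\Bigr|^2\le C\ell^{-1/2}\eta(T).
\]
By the approximation theorem, the finite-dimensional distributions of $(W,S_n)$
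converge to those of $(W,S)$.

It follows that $(W,\widetilde S_n)\law(W,S)$ in $(C[0,T])^2$. Hence
$(W,f(W)-f(W_0)-\frac12\widetilde S_n)\law(W,\Phi)$ in that space. By
Lemma~\ref{taylor}, the second coordinate differs from $\Phi_n+\frac12A_n$ by a
process that tends to zero uniformly on $[0,T]$, in probability. Since $T$ is
arbitrary, (a) follows.

(b) By (\ref{c4}), $|m_n(t)-m_n(s)|\le C(|t-s|+2/n)^{1/2}$, so the convergence in
(vi) is uniform on $[0,T]$. In the sum $A_n$, replace $f''(X_j)$ by $\bar G_j$ and
sum over each block. Using (\ref{c4}) again, we obtain
\[
\sup_{[0,T]}|A_n|\le C\ell\sup_{[0,T]}|m_n|
+C\max_{1\le j\le nT/2}|X_j-W_{\tau(2j/n)}| .
\]
Let $n\to\infty$ and then $\ell\to\infty$. As $W$ is continuous, $A_n\to0$ uniformly
on $[0,T]$ almost surely, and (b) follows from (a).

(c) For $f(x)=x^2$ we have $\frac12A_n=m_n$. By (a) and the hypothesis,
$\Phi_n(t)+m_n(t)$ and $\Phi_n(t)$ both converge in law to $\Phi(t)$. The numerical
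sequence $m_n(t)$ is bounded, by (\ref{c4}). If $c$ is one of its limit points, then
$\Phi(t)+c$ has the same law as $\Phi(t)$, so $c=0$.
\end{proof}

\section{Examples}\label{sec5}

For the first three families below, conditions (i)--(v) and the function $\eta$ are
the subject of \cite[Section 5]{HN}. We add only the verification of (vi), by means
of the following criterion.

\begin{lemma}\label{crit}
Assume \textup{(i)--(iv)}. Suppose that, as $s\downarrow0$,
\[
\E[(W_{t+s}-W_t)^2]=c_1(t)\sqrt s+c_2(t)s+o(s)
\]
uniformly for $t$ in compact subsets of $(0,\infty)$, where $c_1$ is of class $C^1$
and $c_2$ is continuous. Then \textup{(vi)} holds.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. The expansion gives $\mu_j=o(1/n)$ uniformly for
$\varepsilon n\le j\le nT/2$. By (\ref{c4}), the remaining indices contribute at
most $C\sqrt\varepsilon$ to $\sum_j|\mu_j|$.
\end{proof}

\subsection{Bifractional Brownian motion}

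Let $R(r,t)=2^{-K}\bigl((r^{2H}+t^{2H})^K-|t-r|^{2HK}\bigr)$, where $H\le1/2$,
$K\le1$ and $HK=1/4$. The first term is smooth on $(0,\infty)^2$, so
\[
\E[(W_{t+s}-W_t)^2]=2^{1-K}\sqrt s+O(s^2),
\]
and Lemma~\ref{crit} applies. The choice $K=1$ is the case of \cite{NR}, and
$H=K=1/2$ is, up to a constant factor, the case of \cite{Sw}.

\subsection{Covariances of the form $r\phi(t/r)$}

Let $R(r,t)=r\phi(t/r)$ for $0<r\le t$, where
\[
\phi'(x)=\frac\kappa{\sqrt{x-1}}+\frac{\psi(x)}{\sqrt x},\qquad
|\psi'(x)|\le C(x-1)^{-1/2}.
\]
This family contains the scaled median process of \cite{Sw07}. The limit $\psi(1+)$
exists, and integration gives
$\phi(1+y)=\phi(1)+2\kappa\sqrt y+\psi(1+)y+O(y^{3/2})$. Therefore
\begin{align*}
\E[(W_{t+s}-W_t)^2]&=(2t+s)\phi(1)-2t\phi(1+s/t)\\
&=-4\kappa\sqrt{ts}+\bigl(\phi(1)-2\psi(1+)\bigr)s+O(s^{3/2}),
\end{align*}
and Lemma~\ref{crit} applies.

\subsection{Fluctuations of empirical quantiles}

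Let $Z$ be a Brownian motion whose initial density is as in \cite{Sw11}. Let
$u(\cdot,t)$ be the density of $Z_t$, let $q(t)$ be its quantile of a fixed level
$\lambda\in(0,1)$, and put $\theta(t)=1/u(q(t),t)$. Both $q$ and $\theta$ are smooth
on $(0,\infty)$, by the implicit function theorem. The process $W$ has covariance
$\theta(r)\theta(t)\tilde\rho(r,t)$, where
\[
\tilde\rho(r,t)=\mathbb P\bigl(Z_r\le q(r),Z_t\le q(t)\bigr)-\lambda^2 .
\]
On the diagonal, $\tilde\rho$ equals $c=\lambda-\lambda^2$. For $r<t$ one has (see
\cite[Section 3]{Sw11})
\[
\partial_r\tilde\rho(r,t)=\frac1{2\theta(r)\sqrt{2\pi(t-r)}}
\exp\Bigl(-\frac{(q(t)-q(r))^2}{2(t-r)}\Bigr).
\]
Integrating in $r$ gives $c-\tilde\rho(t,t+s)=\theta(t)^{-1}\sqrt{s/(2\pi)}\,(1+O(s))$.
Hence
\begin{align*}
\E[(W_{t+s}-W_t)^2]
&=c\bigl(\theta(t+s)-\theta(t)\bigr)^2
+2\theta(t)\theta(t+s)\bigl(c-\tilde\rho(t,t+s)\bigr)\\
&=\sqrt{2/\pi}\,\theta(t)\sqrt s+O(s^{3/2}),
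\end{align*}
and Lemma~\ref{crit} applies once more.

\subsection{A process that violates the centering condition}

\begin{proposition}\label{counter}
There is a centered Gaussian process that satisfies \textup{(i)--(v)} with
$\eta^\pm=0$, and for which $m_{k!}(t)\to-t$ as $k\to\infty$, for every $t\ge0$.
\end{proposition}

\begin{proof}
Choose a smooth function $\vartheta$ equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on
$[1,\infty)$, and let $\varphi(x)=\sin\vartheta(x)\cos\vartheta(x-2)$. Then
$\varphi$ is supported in $[0,3]$, $\varphi(1)=\varphi(2)=1$, and
$\sum_{i\in\mathbb Z}\varphi(x-2i)^2=1$. With independent standard normal variables
$\zeta_i$, put
\[
Y(x)=\sum_{i\in\mathbb Z}\zeta_i\,\varphi(x-2i).
\]
The covariance $\rho(x,y)$ of $Y$ is smooth with bounded derivatives. It equals $1$
on the diagonal and vanishes for $|x-y|\ge3$. Also
\begin{equation}\label{Y}
\E[(Y(x)-Y(y))^2]\le C\min(|x-y|^2,1),\qquad Y(2j-1)=Y(2j)=\zeta_{j-1}.
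\end{equation}
Let $n_k=k!$, take independent copies $Y_k$ of $Y$, and define
\[
W_t=\sum_{k\ge1}n_k^{-1/2}Y_k(n_kt),\qquad\text{so that}\qquad
R(r,t)=\sum_{k\ge1}n_k^{-1}\rho(n_kr,n_kt).
\]
The variance of $W_t$ is a constant $v$. Since $n_{k+1}\ge2n_k$,
\begin{equation}\label{near}
2|v-R(r,t)|=\E[(W_t-W_r)^2]\le C\sum_k\min(n_k|t-r|^2,n_k^{-1})\le C|t-r| .
\end{equation}
Off the diagonal, $R$ is locally a finite sum, and only the terms with
$n_k\le3/|t-r|$ contribute. Summing over these $k$, we bound the first and second
partial derivatives of $R$ by
\begin{equation}\label{far}
|\partial R|\le C\sum n_k^{1/2}\le C|t-r|^{-1/2},\qquad
|\partial^2R|\le C\sum n_k\le C|t-r|^{-1}.
\end{equation}

Condition (i) follows from (\ref{near}). When $|t-r|<2s$, (\ref{near}) bounds the
left sides of (iii) and (\ref{ivb}) by $Cs$, because the constant $v$ cancels. The
same bound holds for (\ref{iva}). When $|t-r|\ge2s$, (\ref{far}) and the mean value
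theorem bound the left sides of (ii) and (iii) by $Cs^2|t-r|^{-1}$, and that of
(\ref{ivb}) by $Cs|t-r|^{-1/2}$. They also give
$|\E[W_s(W_t-W_{t-s})]|\le Cs(t-2s)^{-1/2}$ for $t>2s$. On a bounded time interval
these estimates imply (ii)--(iv), with $\gamma=1/2$ and any $\alpha\in(1,\frac32]$.
The first term on the right of (ii) is already sufficient. The same estimates give
$|\beta_n(k,l)|\le Cn^{-1}(1+|k-l|)^{-1}$. Thus $\eta_n^\pm(t)\le C/n$, which is (v)
with $\eta^\pm=0$.

Now take $n=n_k$. By (\ref{Y}), the $k$th summand of $W$ contributes exactly
$-2/n_k$ to each $\mu_j$. The other summands together contribute at most
\[
C\sum_{l\ne k}\min(n_l/n_k^2,\,1/n_l)\le\frac C{k\,n_k}
\]
in absolute value. Summing over $j\le n_kt/2$ gives $m_{n_k}(t)\to-t$.
\end{proof}

\begin{remark}
For this process and $f(x)=x^2$, Theorem~\ref{main}(a) shows that $\Phi_{k!}(t)$
converges in law to $W_t^2-W_0^2+t$, whereas the statement in \cite{HN} gives
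$W_t^2-W_0^2$. Requiring $W_0=0$ would not help. The process $W-W_0$ has the same
increments, and it still satisfies (iii) and (iv), by (\ref{near}) and (\ref{far})
with one argument equal to $0$.
\end{remark}

\section{Proofs of the technical lemmas}\label{sec6}

\subsection{Proof of Lemma~\ref{cov}}

For $|k-l|\le1$, (\ref{c1}) follows from (i) and the Cauchy--Schwarz inequality.
For $|k-l|\ge2$, apply (ii) with $s=1/n$, $t=(k+1)/n$ and $r=(l+1)/n$. This gives
\[
|\beta_n(k,l)|\le Ch^2\bigl(|k-l|^{-\alpha}(k\wedge l)^{\alpha-3/2}+|k-l|^{-3/2}\bigr)
\le Ch^2|k-l|^{-\alpha}.
\]

Next let $d_j=1+|nt-(2j-1)|$. Apply (iii) and (\ref{ivb}) with step $s=1/n$ and
differences centered at $(2j-1)/n$. For $j\in J$ this center is at least $2s$, so
\[
|\E[W_tV_j]|\le Ch^2(j^{-3/2}+d_j^{-3/2}),\qquad
|\E[W_tU_j]|\le Ch^2(j^{-1/2}+d_j^{-1/2}).
\]
Summing over $j\le nT/2$ gives (\ref{c2}), since $h^2\sqrt n=1$.

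The bound on $\E[X_iU_i]$ in (\ref{c3}) is (\ref{iva}). For the other two terms, fix
$0<a<b\le T$ and let $s=(b-a)/m$, where $m$ is so large that $s\le a\wedge1$. Apply
(\ref{iva}), with horizon $T+1$, at $t=a+s,a+2s,\dots,b$. The differences
$R(t,t+s)-R(t-s,t)$ telescope, so
\[
|R(b,b+s)-R(a,a+s)|\le C(b-a)a^{-1/2}.
\]
Letting $m\to\infty$ gives $|\E[W_b^2-W_a^2]|\le C(b-a)a^{-1/2}$. It remains to note
that $2M_iU_i=W_{2i/n}^2-W_{(2i-2)/n}^2$ and $\mu_i=2\E[M_iU_i]-2\E[X_iU_i]$. \qed

\subsection{Proof of Lemma~\ref{clt}}

This lemma could be deduced from the theorem of Peccati and Tudor \cite{PT}, but a
direct computation is as short. We have
\[
B_n(t)=\sum_{2\le k<2\lfloor nt/2\rfloor}(-1)^{k+1}(\Delta_k^2-\E[\Delta_k^2]),
\qquad\operatorname{Cov}(\Delta_k^2,\Delta_l^2)=2\beta_n(k,l)^2 .
\]
If the terms $k=0,1$ were included, the variance would be exactly
$2(\eta_n^+(t)-\eta_n^-(t))$. These two terms have $L^2$ norm at most $Ch^2$, so
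$\E[B_n(t)^2]\to2\eta(t)$. For $s<t\le T$, (\ref{c1}) and $\alpha>1$ give
\begin{gather*}
\bigl|\E[B_n(s)(B_n(t)-B_n(s))]\bigr|\le\frac Cn\sum_{d\ge1}d^{1-2\alpha}\le\frac Cn,\\
\E[(B_n(t)-B_n(s))^2]\le C\Bigl(t-s+\frac2n\Bigr).
\end{gather*}
In the first line we used that at most $d$ pairs of indices at distance $d$ lie on
opposite sides of a given point. It follows that
$\E[B_n(s)B_n(t)]\to2\eta(s\wedge t)$ and $0\le\eta(t)-\eta(s)\le C(t-s)$.

Fix $L\in\mathcal H$. Let $\Lambda_n$ be a fixed linear combination of finitely many
values of $B_n$ on $[0,T]$. Then $\Lambda_n=\sum_{2\le k<nT}c_k(\Delta_k^2-\E[\Delta_k^2])$
with $|c_k|\le C$. In the finite-dimensional space spanned by $L$ and these
$\Delta_k$, choose an orthonormal basis $(\zeta_i)$ that diagonalizes the quadratic
form $\xi\mapsto\sum_kc_k(\E[\xi\Delta_k])^2$. The $\zeta_i$ are independent standard
normal variables, and
\[
L=\sum_ib_i\zeta_i,\qquad\Lambda_n=\sum_i\lambda_i(\zeta_i^2-1),\qquad
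\lambda_i=\sum_kc_k(\E[\zeta_i\Delta_k])^2 .
\]
The matrix $\Gamma=(\E[\Delta_k\zeta_i])_{k,i}$ satisfies
$\Gamma\Gamma^{\mathsf T}=(\beta_n(k,l))_{k,l}$. The operator norm of a symmetric
matrix is at most its largest absolute row sum, so (\ref{c1}) gives
\[
|\lambda_i|\le C\|\Gamma\|^2\le C\max_k\sum_l|\beta_n(k,l)|\le Ch^2 .
\]
For a standard normal variable $\zeta$, real $b$ and small real $\lambda$,
\begin{align*}
\E\bigl[e^{\mathrm i(b\zeta+\lambda(\zeta^2-1))}\bigr]
&=\frac{e^{-\mathrm i\lambda}}{\sqrt{1-2\mathrm i\lambda}}
\exp\Bigl(-\frac{b^2}{2(1-2\mathrm i\lambda)}\Bigr)\\
&=\exp\Bigl(-\frac{b^2}2-\lambda^2+O\bigl(|\lambda|(b^2+\lambda^2)\bigr)\Bigr).
\end{align*}
Multiply over $i$. Since $\sum_ib_i^2=\E[L^2]$ is fixed and
$2\sum_i\lambda_i^2=\E[\Lambda_n^2]$ is bounded,
\[
\E\bigl[e^{\mathrm i(L+\Lambda_n)}\bigr]
=\exp\bigl(-\tfrac12\E[L^2]-\tfrac12\E[\Lambda_n^2]+O(h^2)\bigr).
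\]
By the convergence of the covariances, the right side tends to
$\E[e^{\mathrm i(L+\Lambda)}]$, where $\Lambda$ is the same linear combination of
the values of $B$. This proves the lemma. \qed

\end{document}
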